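\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{center}
{\LARGE\bfseries The asymptotic number of different\\[0.2em] distance counts in the plane\par}
\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The distance count of a point in a finite planar set is the number of distinct distances from it to the other points. Let $g(n)$ be the largest number of different distance counts in a set of $n$ points. Erd\H{o}s asked whether $g(n)=(1-o(1))n$. Erd\H{o}s and Fishburn obtained the lower bound $3n/8$, and Csizmadia improved it to $7n/10$. We answer the question affirmatively, with
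$n-g(n)=O\bigl(n\sqrt{\log\log\log n/\log\log n}\bigr)$.
We also show that any $n$ numbers in $[0,n]$ are, up to a uniform error $o(n)$, the distance counts of a planar set. Congruence classes of Gaussian integers determine the counts to first order. A further $o(n)$ points, placed on distant lines, then separate almost all of them.
\end{abstract}

\section{Introduction}\label{sec:intro}
Two points of the same planar set can determine very different numbers of distances. For a finite set $P\subset\RR^2$ and $x\in P$, the \emph{distance count} of $x$ is
\[
 R_P(x)=\#\{|x-y|:y\in P\setminus\{x\}\}.
\]
We study how many different values this function can take. Put
\[
 g(n)=\max_{|P|=n}\#\{R_P(x):x\in P\}.
\]
For $n\ge2$ every count lies in $\{1,\ldots,n-1\}$, so
\begin{equation}\label{eq:trivial}
 g(n)\le n-1.
\end{equation}
Erd\H{o}s~\cite{Erdos97} asked whether this bound is asymptotically attained. The question is Problem~653 in Bloom's collection~\cite{Bloom}. Write
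\[
 \eps(n)=\sqrt{\frac{\log\log\log n}{\log\log n}}.
\]

\begin{theorem}[Almost all counts are different]\label{thm:main}
For every sufficiently large $n$ there is a set of $n$ points in $\ZZ^2$ with at least $(1-6600\,\eps(n))\,n$ different distance counts.
\end{theorem}

\begin{corollary}[First-order asymptotics]\label{cor:main}
We have $g(n)/n\to1$ as $n\to\infty$. The same holds for the corresponding maximum in $\RR^d$, for every $d\ge2$.
\end{corollary}
\begin{proof}
The bound~\eqref{eq:trivial} holds in every dimension, and the sets of Theorem~\ref{thm:main} embed isometrically in $\RR^d$.
\end{proof}

In a set with $n-o(n)$ different counts, the ratios $R_P(x)/n$ must be asymptotically uniform on $[0,1]$. In particular, a positive proportion of the points must determine few distances, while another positive proportion must have hardly any repeated distances. Our second theorem shows that, to first order, the counts are subject to no restriction at all.

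\begin{theorem}[Prescribed distance counts]\label{thm:prescribed}
There is an absolute constant $C$ with the following property. For every sufficiently large $n$ and all $r_1,\ldots,r_n\in[0,n]$, there is a set $P=\{x_1,\ldots,x_n\}$ of $n$ points in $\ZZ^2$ such that
\[
 |R_P(x_t)-r_t|\le C\eps(n)^{1/4}n\qquad(1\le t\le n).
\]
\end{theorem}

\subsection{Related work}
The study of distinct distances goes back to Erd\H{o}s~\cite{Erdos46}, who observed that a square grid of $n$ points determines $O(n/\sqrt{\log n})$ distances. Guth and Katz~\cite{GK} proved that every $n$-point set determines $\Omega(n/\log n)$. For the largest distance count, Katz and Tardos~\cite{KT} obtained the lower bound $\Omega(n^{0.864})$. A recent preprint~\cite{OpenAI} announces that, for each fixed $\delta>0$, all but $o(n)$ points have count at least $n^{1-\delta}$. These results limit how small the counts can be, but do not produce many different counts.

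For $g(n)$, Erd\H{o}s and Fishburn proved the lower bound $3n/8$ and Csizmadia proved $7n/10$. They also obtained the upper bound $n-cn^{2/3}$ with a constant $c>0$. See~\cite{Erdos97,Bloom} for these statements, and the papers of Erd\H{o}s and Fishburn~\cite{EF} and Csizmadia and Ismailescu~\cite{CI}. We know of no earlier lower bound with a larger constant.

Our arithmetic tools are classical. Lemma~\ref{lem:normal} is a normal-order estimate of Hardy--Ramanujan type. Lemma~\ref{lem:congruent} adapts to residue classes the method used for the angles of lattice points on circles by K\'atai and K\"ornyei~\cite{KK}, Erd\H{o}s and Hall~\cite{EH}, and Fainsilber, Kurlberg and Wennberg~\cite{FKW}. We also use the pairwise independence of random affine maps, as in Carter and Wegman~\cite{CW}, the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, and the graphs with a single repeated degree of Behzad and Chartrand~\cite{BC}.

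\subsection{Proof strategy}
Most of the set consists of $K$ clusters of $m$ points, where $K$ grows slowly. Each cluster is a sparse random subset of a congruence class in $\ZZ[i]$, and all clusters lie in the same square. Consider a circle centered at a point of cluster $j$ and passing through a point of cluster $k$. Typically it contains about $(\log m)^{\log2}$ lattice points. The proportion of these that lie in the class of cluster $k$ increases with the common factor of the two moduli. By choosing the size of this factor, we decide for each pair whether cluster $k$ contributes almost $m$ or only $o(m)$ distances. This places the clusters near the counts $m,2m,\ldots,(K-1)m$.

It remains to separate the counts inside each cluster. New points on a distant line repeat a distance from $x$ only through reflection in the perpendicular from $x$. Their effect on $R_P(x)$ is therefore an exact convolution. Two random periodic convolutions spread the counts evenly over short intervals. Many small convolutions then remove almost all remaining coincidences. The same new points act on all $K$ clusters, so only $O(m)$ of them are needed. Table~\ref{tab:stages} lists the three stages.

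\begin{table}[ht]
\centering
\caption{The stages in the proof of Theorem~\ref{thm:main}.}\label{tab:stages}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Stage & Points used & Scale on which the counts are spread\\
\midrule
Congruence clusters & $Km$ & $m$\\
Periodic convolutions & at most $12m$ & $K^2$\\
Bounded corrections & at most $m$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

Sections~\ref{sec:arith} and~\ref{sec:clusters} construct the clusters. Sections~\ref{sec:lines} and~\ref{sec:separation} carry out the separation, and Section~\ref{sec:proofs} proves the two theorems. Logarithms are natural, $[K]=\{1,\ldots,K\}$, and all constants implied by $O(\cdot)$ and $\ll$ are absolute.

\section{Lattice points on typical circles}\label{sec:arith}
Identify $\ZZ^2$ with $\ZZ[i]$. Let $\rho(t)$ be the number of ideals of norm $t$, so that $|w|^2=t$ has $4\rho(t)$ solutions $w\in\ZZ[i]$ for $t\ge1$. The function $\rho$ is multiplicative, $\rho(p^\nu)\le\nu+1$, and $\sum_{t\le X}\rho(t)\ll X$. At an odd prime, $\rho(p)=2$ if $p\equiv1\pmod4$ and $\rho(p)=0$ otherwise.

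We use the prime number theorem, also for the progression $3\bmod4$, and Mertens' estimate
\begin{equation}\label{eq:mertens}
 \sum_{\substack{p\le X\\p\equiv1\ (4)}}\frac1p=\frac12\log\log X+O(1).
\end{equation}
We also need the following standard form of the Halberstam--Richert inequality~\cite{HR}; see~\cite[Theorem~01]{HT}.

\begin{lemma}[Known mean-value bound]\label{lem:HR}
If $F$ is multiplicative and $0\le F(p^\nu)\le(\nu+1)^2$ for all prime powers, then for $X\ge2$,
\[
 \sum_{t\le X}F(t)\ll\frac{X}{\log X}\exp\Bigl(\sum_{p\le X}\frac{F(p)}p\Bigr).
\]
\end{lemma}

From now on $m$ is an integer larger than a suitable absolute constant, and
\begin{equation}\label{eq:parameters}
 L=\log\log m,\qquad T=2^L=(\log m)^{\log2},\qquad H=\exp\bigl(2\sqrt{L\log L}\bigr).
\end{equation}
Note that $H$ eventually exceeds every fixed power of $L$.

\subsection{The number of points on a circle}
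\begin{lemma}[Normal order]\label{lem:normal}
Let $m\le X\le m^2$. The number of $w\in\ZZ[i]$ with $0<|w|^2\le X$ and $\rho(|w|^2)\notin[T/H,TH]$ is $O(X/L)$.
\end{lemma}
\begin{proof}
For $|z|\le1/2$, Lemma~\ref{lem:HR} and~\eqref{eq:mertens} give
\[
 \sum_{t\le X}\rho(t)^{1+z}\ll X\exp\bigl((2^z-1)L\bigr)\le XT^ze^{z^2L},
\]
because $\log\log X=L+O(1)$ and $2^z-1\le z\log2+z^2$. Put $\alpha=\sqrt{(\log L)/L}$. The number to be estimated is at most
\[
 4(TH)^{-\alpha}\sum_{t\le X}\rho(t)^{1+\alpha}
 +4(T/H)^{\alpha}\sum_{t\le X}\rho(t)^{1-\alpha}
 \ll XH^{-\alpha}e^{\alpha^2L}=\frac XL.\qedhere
\]
\end{proof}

\subsection{Distribution in residue classes}
\begin{lemma}[Congruent points on circles]\label{lem:congruent}
Let $X\ge3$, and let $M\le(\log X)^{1/3}$ be a product of distinct primes congruent to $3$ modulo $4$, where $M=1$ is allowed.
\begin{enumerate}
\item[(i)] If $\gcd(a,M)=1$, then
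\[
 \#\{w\in\ZZ[i]:|w|^2\le X,\ |w|^2\equiv a\ (\mathrm{mod}\ M)\}
 \ll\frac XM\prod_{p\mid M}\Bigl(1+\frac1p\Bigr).
\]
\item[(ii)] Let $\mathcal W$ be the set of pairs $(w,w')\in\ZZ[i]^2$ such that $0<|w|^2=|w'|^2\le X$, $\gcd(|w|^2,M)=1$ and $w\equiv w'\pmod M$. Then
\[
 \sum_{(w,w')\in\mathcal W}\frac1{\rho(|w|^2)}\ll\frac XM.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma=(\ZZ[i]/M\ZZ[i])^\times$ and $U=\{w\in\Gamma:w\bar w=1\}$. For $p\mid M$, the ring $\ZZ[i]/p\ZZ[i]$ is the field $\FF_{p^2}$, on which conjugation is the map $w\mapsto w^p$. It follows that $|U|=\prod_{p\mid M}(p+1)\ge M$, and that $w\mapsto w/\bar w$ maps $\Gamma$ onto $U$.

The points in (i) lie in at most $|U|$ residue classes modulo $M$. Each class contains $O(X/M^2)$ points of the disk. This proves (i).

For (ii), extend each character $\psi$ of $U$ to a character $\chi_\psi$ of $\Gamma$, and set $\chi_\psi=0$ on nonunits. Two units of equal norm have their quotient in $U$. By orthogonality, the sum in (ii) equals
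\[
 \frac1{|U|}\sum_\psi\Sigma_\psi,\qquad\text{where}\quad
 \Sigma_\psi=\sum_{\substack{t\le X\\\rho(t)>0}}\frac1{\rho(t)}\Bigl|\sum_{|w|^2=t}\chi_\psi(w)\Bigr|^2.
\]
The trivial character contributes at most $16|U|^{-1}\sum_{t\le X}\rho(t)\ll X/M$. It therefore suffices to prove $\Sigma_\psi\ll X/M$ for every nontrivial $\psi$.

Write $\chi=\chi_\psi$. If $\chi(i)\ne1$, the substitution $w\mapsto iw$ shows that every inner sum vanishes. Suppose that $\chi(i)=1$. Then $\chi$ is a completely multiplicative function on ideals, and $\Sigma_\psi=16\sum_{t\le X}F(t)$, where
\[
 F(t)=\frac1{\rho(t)}\Bigl|\sum_{N\mathfrak a=t}\chi(\mathfrak a)\Bigr|^2
\]
and $F(t)=0$ when $\rho(t)=0$. This function is multiplicative and satisfies $0\le F\le\rho$. Define
\[
 \xi(w)=\chi(w)\overline{\chi(\bar w)}.
\]
On $\Gamma$ we have $\xi(w)=\psi(w/\bar w)$. Hence $\xi$ is a nontrivial character of $\Gamma$, with $\xi(i)=1$ and $\xi(\bar w)=\overline{\xi(w)}$. For a prime $p=\pi_p\bar\pi_p\equiv1\pmod4$,
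\begin{equation}\label{eq:Fp}
 F(p)=\tfrac12|\chi(\pi_p)+\chi(\bar\pi_p)|^2=1+\re\xi(\pi_p).
\end{equation}

The sum of $\xi$ over an $M\times M$ square of lattice points is zero. Tiling the plane by such squares gives $\sum_{0<|w|^2\le u}\xi(w)\ll M\sqrt u$ for $u\ge M^2$, and the same bound is trivial for $1\le u<M^2$. By partial summation,
\[
 \mathcal D(\sigma)=\sum_{\mathfrak a}\xi(\mathfrak a)(N\mathfrak a)^{-\sigma}\ll M\qquad(1<\sigma\le2).
\]
Take $\sigma=1+1/\log X$. Then $\sum_{p\le X}(p^{-1}-p^{-\sigma})$ and $\sum_{p>X}p^{-\sigma}$ are both $O(1)$, so the Euler product yields
\[
 \sum_{\substack{p\le X\\p\equiv1\ (4)}}\frac{2\re\xi(\pi_p)}p
 =\log|\mathcal D(\sigma)|+O(1)\le\log M+O(1).
\]
Together with~\eqref{eq:mertens} and~\eqref{eq:Fp}, this gives
$\sum_{p\le X}F(p)/p\le\frac12\log\log X+\frac12\log M+O(1)$.
Lemma~\ref{lem:HR} and the hypothesis $M^3\le\log X$ now imply
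\[
 \Sigma_\psi\ll X\sqrt{\frac M{\log X}}\le\frac XM.\qedhere
\]
\end{proof}

\section{Congruence clusters}\label{sec:clusters}
Let $K\ge2$ and $h\ge1$. A \emph{pattern of order $K$ and height $h$} consists of integers
\[
 a_k\in\{0,\ldots,h-1\}\quad(k\in[K]),\qquad
 b_{jk}=b_{kj}\in\{0,\ldots,h\}\quad(j\ne k).
\]
The ordered pair $(j,k)$ is \emph{open} if $j\ne k$ and $a_k+b_{jk}<h$. All other pairs, including $(j,j)$, are \emph{closed}. Let $d_j$ be the number of indices $k$ for which $(j,k)$ is open. When $h=1$, the open pairs are the edges of an arbitrary graph on $[K]$, and the $d_j$ are its degrees. Write $\mathcal B_S=\{0,\ldots,S-1\}^2$.

\begin{theorem}[Realization of a pattern]\label{thm:clusters}
Let $m$ be sufficiently large, and fix a pattern with $Kh\le1/(200\eps(m))$. There are an integer $S$ with $S^2\le m\log m$ and disjoint $m$-element sets $P_1,\ldots,P_K\subset\mathcal B_S$ whose union $P$ satisfies
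\begin{equation}\label{eq:clusters}
 \sum_{j=1}^K\sum_{x\in P_j}|R_P(x)-d_jm|\ll\frac{K^2m^2}L.
\end{equation}
\end{theorem}
\begin{proof}
\emph{The moduli.}
Put $q=H^4$ and $\beta=3Kh$. Since $\eps(m)=\sqrt{(\log L)/L}$, the hypothesis gives $K\le\sqrt L$ and
\begin{equation}\label{eq:budget}
 q^{4Kh}\le e^{32L/200}\le(\log m)^{1/6}.
\end{equation}
Every interval $[y,2y]$ with $y\ge q$ contains more than $K^2$ primes congruent to $3$ modulo $4$. All primes selected below are of this kind and are distinct.

For each unordered pair $\{j,k\}$ select a prime $p_{jk}\in[q^{1+b_{jk}},2q^{1+b_{jk}}]$. For each $k$ we have
$\prod_{j\ne k}p_{jk}\le q^{(h+2)(K-1)}\le q^{\beta-1}$.
We can therefore select a further prime $p_k\ge q$ such that
\[
 Q_k=p_k\prod_{j\ne k}p_{jk}\in[q^{\beta+a_k},2q^{\beta+a_k}].
\]
By~\eqref{eq:budget}, $Q_k\le(\log m)^{1/6}$. Put $G_{jk}=\gcd(Q_j,Q_k)$. Thus $G_{jk}=p_{jk}$ for $j\ne k$, and $G_{kk}=Q_k$.

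The product $\Pi$ of all selected primes is at most $(\log m)^K\le\sqrt m$. Hence there is a multiple $S$ of $\Pi$ with
\[
 mTq^{\beta+h+1/2}\le S^2\le4mTq^{\beta+h+1/2}.
\]
Since $\beta+h+1/2\le4Kh$ and $2/3<\log2<5/6$, we obtain
\begin{equation}\label{eq:S}
 S^2\le m\log m,\qquad S^2/Q_k^2\ge m(\log m)^{1/3}.
\end{equation}
If $(j,k)$ is open, then $Q_kG_{jk}\le4q^{\beta+h}$. If it is closed, then $Q_kG_{jk}\ge q^{\beta+h+1}$; for $j=k$ this follows from $\beta\ge h+1$. Consequently the quantities $\theta_{jk}=mTQ_kG_{jk}/S^2$ satisfy
\begin{equation}\label{eq:theta}
 \theta_{jk}\le4H^{-2}\ \text{ for open pairs},\qquad
 \theta_{jk}\ge\tfrac14H^2\ \text{ for closed pairs}.
\end{equation}

\emph{The random points.}
Choose a uniformly random residue $c\in\ZZ[i]/\Pi\ZZ[i]$. Given $c$, choose points $x_{k,t}$, for $k\in[K]$ and $t\in[m]$, independently and uniformly from
\[
 \{z\in\mathcal B_S:z\equiv c\ (\mathrm{mod}\ Q_k)\}.
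\]
Repetitions are allowed until the last step of the proof. Fix an index $(j,s)$, and write $x=x_{j,s}$. Let $R^*_{j,s}$ be the number of distinct nonzero distances from $x$ to the sampled points. We shall prove
\begin{equation}\label{eq:onepoint}
 \EE|R^*_{j,s}-d_jm|\ll Km/L.
\end{equation}

When discussing cluster $k$, abbreviate
\[
 G=G_{jk},\qquad M=Q_k/G,\qquad X=2S^2/G^2,\qquad w_t=(x_{k,t}-x)/G,
\]
where $(k,t)\ne(j,s)$. The $w_t$ are Gaussian integers with $|w_t|^2\le X$, and they are all congruent modulo $M$. By~\eqref{eq:S}, $m\le X\le m^2$. Also $M\le(\log X)^{1/3}$, so Lemmas~\ref{lem:normal} and~\ref{lem:congruent} apply.

The residues of $c$ modulo the selected primes are independent, and $M$ is coprime to $Q_j$. Since $Q_k\mid S$, it follows that, conditional on $x$, the point $x_{k,t}$ is uniform among the $S^2/G^2$ points of $\mathcal B_S$ congruent to $x$ modulo $G$. Thus
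\begin{equation}\label{eq:density}
 \Pr(w_t=w)\le G^2/S^2=2/X\qquad(w\in\ZZ[i]).
\end{equation}

Call $(k,t)$ \emph{good} if $|w_t|^2$ is coprime to $\Pi$ and $T/H\le\rho(|w_t|^2)\le TH$. In particular, a good index has $w_t\ne0$. A selected prime $p$ divides $|w|^2$ only if it divides $w$, and the disk $|w|^2\le X$ contains $O(X/p^2)$ multiples of $p$. By Lemma~\ref{lem:normal} and~\eqref{eq:density}, an index fails to be good with probability $O(L^{-1}+K^2q^{-2})=O(L^{-1})$. If $Z$ denotes the number of indices other than $(j,s)$ that are not good, then
\begin{equation}\label{eq:Z}
 \EE Z\ll Km/L.
\end{equation}

\emph{Closed pairs.}
The norms $|w_t|^2$ of the good indices in cluster $k$ lie in a single reduced residue class modulo $M$. Each is the norm of at least $T/H$ Gaussian integers. Moreover, $\prod_{p\mid M}(1+1/p)\le(1+1/q)^K\le e$. By Lemma~\ref{lem:congruent}(i) and~\eqref{eq:theta}, the number of different such norms is
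\begin{equation}\label{eq:closed}
 \ll\frac HT\cdot\frac XM=\frac{2Hm}{\theta_{jk}}\ll\frac mH.
\end{equation}

\emph{Open pairs.}
Fix $t\ne t'$. Conditional on $x$ and $x_{k,t}$, the point $x_{k,t'}$ is uniform among the $S^2/Q_k^2$ points of $\mathcal B_S$ congruent to $x_{k,t}$ modulo $Q_k$. Hence $(w_t,w_{t'})$ takes any given value with probability at most $(2/X)(Q_k^2/S^2)$. If $(k,t)$ is good and $|w_t|=|w_{t'}|$, then $(w_t,w_{t'})$ belongs to the set $\mathcal W$ of Lemma~\ref{lem:congruent}(ii), and $\rho(|w_t|^2)\le TH$. By that lemma there are $O(THX/M)$ such values. The expected number of ordered pairs $t\ne t'$ with these two properties is therefore
\begin{equation}\label{eq:open}
 \ll m^2\cdot\frac2X\cdot\frac{Q_k^2}{S^2}\cdot\frac{THX}M=2mH\theta_{jk}\ll\frac mH.
\end{equation}
Let $Z'$ be the total number of these ordered pairs, over all $k$ for which $(j,k)$ is open. Then $\EE Z'\ll Km/H$.

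\emph{Combining the clusters.}
If $k\ne j$ and $(k,t)$ is good, then
$|x_{k,t}-x|^2=p_{jk}^2|w_t|^2$
is divisible by $p_{jk}$ and by no other selected prime. Good indices in different open clusters thus give different distances from $x$. Together with~\eqref{eq:closed}, this shows that
\[
 d_jm-Z-Z'\le R^*_{j,s}\le d_jm+Z+O(Km/H).
\]
Since $H\ge L$, the estimates~\eqref{eq:Z} and~\eqref{eq:open} prove~\eqref{eq:onepoint}.

\emph{Removing repetitions.}
Let $D$ be the number of indices whose point is also sampled at another index. By~\eqref{eq:density} and~\eqref{eq:S},
\[
 \EE D\le K^2m(\log m)^{-1/3}\le Km/L.
\]
Replace the points at these $D$ indices by distinct unused points of $\mathcal B_S$. This is possible because $S^2\ge2Km$. Let $P_1,\ldots,P_K$ be the resulting clusters. The count at an unreplaced index changes by at most $D$, and a replaced index contributes at most $Km$ to the left side of~\eqref{eq:clusters}. That side is therefore at most
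\[
 \sum_{j,s}|R^*_{j,s}-d_jm|+2KmD.
\]
This has expectation $O(K^2m^2/L)$, so some outcome satisfies~\eqref{eq:clusters}.
\end{proof}

\section{Distant lines and exact corrections}\label{sec:lines}
\subsection{A convolution identity}
For finite sets $A,B\subset\ZZ$, put $r_{A,B}(t)=\#\{(a,b)\in A\times B:a+b=t\}$. Let $P\subset\ZZ^2$ be finite. We say that $f:P\to\ZZ$ has \emph{cost at most $s$} if
\begin{equation}\label{eq:cost}
 f(x)=\sum_\nu r_{A_\nu,B_\nu}(\langle v_\nu,x\rangle)\quad(x\in P),\qquad
 \sum_\nu(|A_\nu|+|B_\nu|)\le s,
\end{equation}
for some finite list of nonzero vectors $v_\nu\in\ZZ^2$ and finite sets $A_\nu,B_\nu\subset\ZZ$. Terms may be repeated. Upper bounds on cost add when functions are added.

\begin{lemma}[Exact increment]\label{lem:increment}
Let $s\ge0$ be an integer, and let $f:P\to\ZZ$ have cost at most $s$. There is a set $P'$ with $P\subseteq P'\subset\QQ^2$ and $|P'|=|P|+s$ such that
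\[
 R_{P'}(x)=R_P(x)+s-f(x)\qquad(x\in P).
\]
\end{lemma}
\begin{proof}
After adding a term with $B_\nu=\varnothing$, we may assume that the sizes in~\eqref{eq:cost} sum to exactly $s$. We treat the terms one at a time. Let $P^\circ\supseteq P$ be the set built so far, and let $(v,A,B)$ be the next term. Use the coordinates $(\lambda,\mu)=(\langle v,z\rangle,\langle v^\perp,z\rangle)$ of a point $z$, where $v^\perp$ is $v$ rotated through a right angle. This change of coordinates is a similarity that maps $\QQ^2$ onto itself.

Add the points with coordinates
\[
 (2a+\tau,\eta)\quad(a\in A),\qquad(2b-\tau,\eta)\quad(b\in B).
\]
Choose the integer $\tau$ so large that the first family lies strictly to the right of $P$ and the second strictly to its left. Choose the integer $\eta$ so large that all distances from $P^\circ$ to the new points exceed the diameter of $P^\circ$.

Fix $x\in P$. No new distance from $x$ equals an old one, and the distances to each of the two families are pairwise different. The points belonging to $a$ and $b$ are equidistant from $x$ exactly when $(2a+\tau)+(2b-\tau)=2\lambda(x)$. So the count of $x$ increases by exactly $|A|+|B|-r_{A,B}(\langle v,x\rangle)$. Summing over the terms proves the lemma.
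\end{proof}

\subsection{Periodic convolutions}
Suppose that $p=2m-1$ is prime. Let $I=\{0,\ldots,m-1\}\subset\FF_p$, and define
\begin{equation}\label{eq:tent}
 \Lambda(t)=\#\{(y,y')\in I^2:y+y'=t\}\qquad(t\in\FF_p).
\end{equation}
The values of $\Lambda$ at $0,1,\ldots,p-1$ are $1,2,\ldots,m-1,m,m-1,\ldots,2,1$.

\begin{lemma}[Affine images of a tent]\label{lem:tent}
Let $S\le p$ and $u,w\in\FF_p$. On $\mathcal B_S$, each of the functions $(x_1,x_2)\mapsto\Lambda(ux_1+w)$ and $(x_1,x_2)\mapsto\Lambda(ux_2+w)$ has cost at most $3p$.
\end{lemma}
\begin{proof}
If $u\ne0$, put $A_0=u^{-1}I$ and $B_0=u^{-1}(I-w)$. If $u=0$, put $B_0=\FF_p$ and let $A_0\subseteq\FF_p$ have size $\Lambda(w)$. In both cases,
\[
 \#\{a\in A_0:t-a\in B_0\}=\Lambda(ut+w)\qquad(t\in\FF_p).
\]
Let $A$ consist of the integers in $[0,p)$ with residue in $A_0$, and let $B$ consist of the integers in $(-p,p)$ with residue in $B_0$. For $0\le t<p$ and $a\in A$ we have $t-a\in(-p,p)$. Hence $r_{A,B}(t)=\Lambda(ut+w)$ in this range. Finally, $|A|+|B|\le3p$.
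\end{proof}

\subsection{Arbitrary bounded corrections}
An \emph{$\ell$-tile} is a sumset $A+B\subset\ZZ$ with $|A|=|B|=\ell$ and $|A+B|=\ell^2$. For such a sumset, $r_{A,B}$ is the indicator function of $A+B$. Thus $2\ell$ new points can act on $\ell^2$ chosen counts.

\begin{lemma}[Tiles in dense sets]\label{lem:tiles}
Let $Y\subseteq\{0,\ldots,N-1\}$ have size at least $\delta N$, where $0<\delta\le1$. If $(\delta/4)^\ell N\ge\ell^3$, then $Y$ contains an $\ell$-tile.
\end{lemma}
\begin{proof}
The hypotheses imply $|Y|\ge2\ell$. The $N$ translates $Y-b$, with $0\le b<N$, lie in a common set of $2N$ integers. By averaging, some $\ell$-element set $A$ is contained in at least
\[
 N\binom{|Y|}{\ell}\Big/\binom{2N}{\ell}
 \ge N\Bigl(\frac{|Y|-\ell}{2N}\Bigr)^\ell\ge N(\delta/4)^\ell\ge\ell^3
\]
of these translates. Among the corresponding values of $b$, greedily choose $\ell$ such that no two differ by an element of $A-A$. This is possible because each choice excludes at most $\ell^2$ values. If $B$ is the chosen set, then $A+B$ is an $\ell$-tile in $Y$.
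\end{proof}

\begin{lemma}[Bounded corrections]\label{lem:bounded}
Let $m$ be sufficiently large, $2\le K\le\sqrt L$ and $S^2\le m\log m$. Let $P\subseteq\mathcal B_S$ have at most $Km$ points. Every function $\gamma:P\to\{0,\ldots,2K^2\}$ agrees, outside a set of at most $m$ points, with a function of cost at most $m$.
\end{lemma}
\begin{proof}
Put $N=\lfloor m\log m\rfloor$, $\ell=4K^3$ and $\delta=4(\log m)^{-2}$. For large $m$,
\[
 \delta N\le\frac m{2K^2},\qquad(\delta/4)^\ell N\ge m\exp(-8L^{5/2})\ge\ell^3.
\]
The linear map $\lambda(x)=x_1+Sx_2$ sends $\mathcal B_S$ injectively into $\{0,\ldots,N-1\}$. For each $c\in[2K^2]$, use Lemma~\ref{lem:tiles} to remove disjoint $\ell$-tiles from $\lambda(\gamma^{-1}(c))$ until fewer than $m/(2K^2)$ elements remain. For each removed tile $A+B$, take $c$ copies of the term $r_{A,B}(\lambda(x))$. Let $f$ be the sum of all these terms.

Then $f=\gamma$ except at the fewer than $m$ points whose images remain. There are at most $Km/\ell^2$ tiles, so the cost of $f$ is at most
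\[
 \frac{Km}{\ell^2}\cdot2K^2\cdot2\ell=m.\qedhere
\]
\end{proof}

\section{Separation of the counts}\label{sec:separation}
We now turn approximate counts $m,2m,\ldots,(K-1)m$ into counts that are almost all different. The argument uses only the total size of the errors.

\begin{theorem}[Separation]\label{thm:separation}
Let $m$ be sufficiently large with $p=2m-1$ prime. Let $2\le K\le\sqrt L$ and $S^2\le m\log m$, and let $P\subseteq\mathcal B_S$ have $Km$ points. Suppose that $P$ has disjoint $m$-element subsets $C_1,\ldots,C_{K-1}$ with
\begin{equation}\label{eq:ladder}
 \sum_{d=1}^{K-1}\sum_{x\in C_d}|R_P(x)-dm|\le m^2.
\end{equation}
Then there is a function $f$ of cost at most $13m$ such that $R_P-f$ takes at least $(K-8)m$ different values on $P$.
\end{theorem}
\begin{proof}
Choose $u_1,w_1,u_2,w_2\in\FF_p$ independently and uniformly, and put
\[
 f_0(x)=\Lambda(u_1x_1+w_1)+\Lambda(u_2x_2+w_2),\qquad V(x)=R_P(x)-f_0(x).
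\]
Since $S\le p$, Lemma~\ref{lem:tent} shows that $f_0$ has cost at most $6p\le12m$. Let $C_*=C_1\cup\cdots\cup C_{K-1}$ and $W=K^2$. Partition $\ZZ$ into \emph{windows} of $W$ consecutive integers. For a window $J$, let $Z_J=\#\{x\in C_*:V(x)\in J\}$. Writing $y_+=\max\{y,0\}$, we first show that
\begin{equation}\label{eq:overflow}
 \EE\sum_J(Z_J-W)_+\le6m.
\end{equation}

\emph{The means.}
Let $\varphi$ be the probability mass function of $f_0(x)$, which does not depend on $x$. Let $\varphi_0$ be that of the sum of two independent uniform elements of $[m]$. At a uniform argument, $\Lambda$ takes each of the values $1,\ldots,m-1$ with probability $2/p$, and the value $m$ with probability $1/p$. This distribution is within $\ell^1$-distance $2/m$ of the uniform distribution on $[m]$. Convolution with a probability distribution does not increase $\ell^1$-distance. Hence, for integers $e$ and $t$,
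\begin{equation}\label{eq:phi}
 \|\varphi-\varphi_0\|_1\le\frac4m,\qquad
 \|\varphi_0(\cdot+e)-\varphi_0\|_1\le\frac{2|e|}m,\qquad
 \sum_{d\in\ZZ}\varphi_0(dm-t)=\frac1m.
\end{equation}
The last identity holds because the sum of the two uniform elements is uniform modulo $m$.

The expected number of $x\in C_*$ with $V(x)=t$ is $\mu(t)=\sum_{x\in C_*}\varphi(R_P(x)-t)$. Compare it with
\[
 \mu_0(t)=m\sum_{d=1}^{K-1}\varphi_0(dm-t)\le1.
\]
By~\eqref{eq:ladder} and~\eqref{eq:phi}, $\|\mu-\mu_0\|_1\le4K+2m\le3m$. Therefore
\begin{equation}\label{eq:means}
 \sum_J(\EE Z_J-W)_+\le3m.
\end{equation}

\emph{The variances.}
A uniformly random affine map of $\FF_p$ takes independent uniform values at any two distinct arguments. If $x$ and $x'$ differ in both coordinates, then $V(x)$ and $V(x')$ are therefore independent.

Suppose that $x\ne x'$ share a coordinate, say $x_1=x_1'$. The triple $(u_1,w_1,u_2x_2+w_2)$ determines $V(x)$ and the first summand of $f_0(x')$. The second summand is independent of this triple and takes each value with probability at most $2/p$. Thus $V(x)$ and $V(x')$ lie in the same window with probability at most $2W/p$. Each point shares a coordinate with at most $2S$ other points. Bounding each remaining covariance by the corresponding joint probability, we obtain
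\[
 \sum_J\Var Z_J\le Km\Bigl(1+\frac{4SW}p\Bigr)\le2Km.
\]
All values of $V$ lie in $[-2m,Km]$, which meets at most $3Km/W$ windows. By the Cauchy--Schwarz inequality,
\[
 \sum_J\EE|Z_J-\EE Z_J|\le\Bigl(\frac{3Km}W\cdot2Km\Bigr)^{1/2}\le3m.
\]
Adding this to~\eqref{eq:means} proves~\eqref{eq:overflow}.

\emph{The final correction.}
Fix an outcome with $\sum_J(Z_J-W)_+\le6m$. There is a set $C'\subseteq C_*$ of at least $(K-7)m$ points such that $V$ maps at most $W$ of them into any window. To the points of $C'$ mapped into $J$, assign distinct integers $V'(x)$ in the window immediately to the left of $J$. Then $V'$ is injective on $C'$, and $0<V(x)-V'(x)<2W$.

Put $\gamma=V-V'$ on $C'$ and $\gamma=0$ on $P\setminus C'$. Lemma~\ref{lem:bounded} gives a function $f_1$ of cost at most $m$ that differs from $\gamma$ at no more than $m$ points. The function $f=f_0+f_1$ has cost at most $13m$, and $R_P-f=V'$ at no fewer than $(K-8)m$ points of $C'$.
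\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{Different counts for every large size}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=\lfloor1/(300\eps(n))\rfloor$. Since $K=o(\log n)$, the prime number theorem in the form $\pi(y)=y/\log y+O(y/\log^2y)$ supplies an integer $m$ such that $2m-1$ is prime and
\[
 \frac n{K+14}\le m\le\frac n{K+13}.
\]
We have $\eps(m)/\eps(n)\to1$. Thus $2\le K\le1/(200\eps(m))\le\sqrt L$ for large $n$, and $K^2/L\to0$.

Take the pattern of height one with $a_k=0$, and with $b_{jk}=0$ if $j+k>K$ and $b_{jk}=1$ otherwise. Then
\[
 d_j=\begin{cases}j,&2j\le K,\\j-1,&2j>K,\end{cases}
\]
so each of $1,\ldots,K-1$ occurs among the $d_j$. Apply Theorem~\ref{thm:clusters}, and for each $d\in[K-1]$ let $C_d$ be a cluster $P_j$ with $d_j=d$. As $K^2/L\to0$, the estimate~\eqref{eq:clusters} implies~\eqref{eq:ladder} for large $n$.

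Let $f$ be given by Theorem~\ref{thm:separation}, and put $s=n-Km\ge13m$. Lemma~\ref{lem:increment} gives an $n$-point set $P'\subset\QQ^2$ such that $R_{P'}=R_P+s-f$ on $P$. Its number of different counts is at least
\[
 (K-8)m\ge\Bigl(1-\frac{22}{K+14}\Bigr)n\ge(1-6600\,\eps(n))\,n.
\]
Dilation by a common denominator moves $P'$ into $\ZZ^2$ and preserves all counts.
\end{proof}

\subsection{Arbitrary prescribed counts}
\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Set
\[
 u=\Bigl\lfloor\tfrac15\eps(n)^{-1/4}\Bigr\rfloor,\qquad K=h=u^2,\qquad
 m'=\Bigl\lceil\frac n{K-u}\Bigr\rceil,\qquad m=m'+\Bigl\lceil\frac{m'}u\Bigr\rceil.
\]
For large $n$ we have $Kh\le1/(200\eps(m))$. Also $Km=n+O(n/u)$ and $K^2/L\to0$.

Partition $[0,n]$ into $u$ intervals of equal length. For each interval, divide the indices $t$ for which $r_t$ lies in it into as few groups of size at most $m'$ as possible. This produces at most $n/m'+u\le K$ groups. Add empty groups until there are exactly $K$. Using the left endpoints of the intervals, assign to group $j$ an integer $e_j\in\{0,\ldots,K\}$ such that
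\begin{equation}\label{eq:round}
 |r_t-e_jn/K|\le n/u\qquad\text{for every $t$ in group $j$}.
\end{equation}
Number the groups so that $e_1\le\cdots\le e_K$.

Let $\sigma_{jk}\in\{0,\ldots,K-1\}$ be the residue of $j+k$ modulo $K$. Put $a_k=k-1$, and for $j<k$ put
\[
 b_{jk}=b_{kj}=\begin{cases}
 0,&\sigma_{jk}<e_j,\\
 K-a_k,&e_j\le\sigma_{jk}<e_k,\\
 K,&e_k\le\sigma_{jk}.
 \end{cases}
\]
In the first case both $(j,k)$ and $(k,j)$ are open. In the second only $(k,j)$ is open, and in the third neither is. So for all $j\ne k$, the pair $(j,k)$ is open exactly when $\sigma_{jk}<e_j$. For fixed $j$, the numbers $\sigma_{jk}$ run through all residues as $k$ runs through $[K]$. Hence $d_j\in\{e_j-1,e_j\}$.

Apply Theorem~\ref{thm:clusters}. By~\eqref{eq:clusters}, the number of $x\in P_j$ with $|R_P(x)-d_jm|>um$ is $O(K^2m/(Lu))=o(m/u)$. Thus, for large $n$, each $P_j$ contains at least $m'$ points with
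\begin{equation}\label{eq:approx}
 R_P(x)=d_jm+O(um)=e_jn/K+O(n/u).
\end{equation}
Choose distinct such points $x_t\in P_j$ for the indices $t$ in group $j$, and delete all unchosen points. This deletes $Km-n=O(n/u)$ points, so each remaining count changes by $O(n/u)$. By~\eqref{eq:round} and~\eqref{eq:approx}, the final count of $x_t$ is $r_t+O(n/u)$, as required.
\end{proof}

\section{Consequences and open questions}\label{sec:conclusion}
Applying Theorem~\ref{thm:prescribed} to quantiles shows that every Borel probability measure on $[0,1]$ is the weak limit of the distributions of $R_P(x)/|P|$ along some sequence of planar sets. For example, half of the points can have count $o(n)$ while the other half have count $n-o(n)$.

The order of $n-g(n)$ remains undetermined. The upper bound on $g(n)$ recalled in the introduction and Theorem~\ref{thm:main} give
\[
 n^{2/3}\ll n-g(n)\ll n\sqrt{\frac{\log\log\log n}{\log\log n}}.
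\]
In our construction each selected prime must exceed the tolerance $H$ of Lemma~\ref{lem:normal}, while each modulus $Q_k$ is at most a fixed power of $\log m$. These two requirements limit the number of clusters. Is $n-g(n)=O(n/(\log n)^c)$ for some $c>0$? Our corrections also place many points on a single line, and it would be interesting to know whether $n-o(n)$ different counts are possible when no three points are collinear.

\end{document}
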